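\documentclass[11pt]{article}

\title{Horocycle flows and the failure of strong closing lemmas in finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
A strong closing lemma says that every nonnegative perturbation of a Hamiltonian system produces a periodic orbit through its support. We show that in higher dimensions this is false for exact systems of finite volume. We construct a Hamiltonian diffeomorphism of standard $\R^{2n}$, for $n$ large, whose support has finite volume and for which the strong closing lemma fails. There is no such map of the plane. We also construct complete Reeb flows of finite volume for which it fails, in every odd dimension at least five. As a consequence, on every symplectic manifold of large dimension, the period in a closing lemma cannot be bounded in terms of the size of the perturbation and the volume of an invariant set containing it. The qualitative problem for closed contact manifolds remains open.
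\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(M,\omega)$ be a symplectic manifold, possibly noncompact, and let $\phi$ be a symplectomorphism of $M$. All maps and functions are $C^\infty$ unless we say otherwise. A compactly supported Hamiltonian $G:[0,1]\times M\to\R$ generates an isotopy $\{\psi_t\}$, with the sign convention $\omega(X_{G_t},\cdot)=dG_t$. Following Edtmair and Hutchings \cite{eh}, we write
\[
\phi_G=\phi\circ\psi_1.
\]
By $\op{supp}(G)$ we mean the projection to $M$ of the support of $G$.

\subsection{Strong closing lemmas}

\begin{definition}
Let $\mc{V}\subset M$ be an open set with $\phi(\mc{V})=\mc{V}$. The map $\phi$ has the {\em strong closing property on $\mc{V}$\/} if for every nonzero $G\ge 0$ with compact support in $\mc{V}$, there is $\tau\in[0,1]$ such that some periodic orbit of $\phi_{\tau G}$ meets $\op{supp}(G)$.
\end{definition}

This is the analogue for maps of the property discovered by Irie \cite{irie} for Reeb flows. He proved that if $\lambda$ is a contact form on a closed three-manifold and $f\ge0$ is a nonzero function, then for some $\tau\in[0,1]$ the form $e^{\tau f}\lambda$ has a closed Reeb orbit meeting $\op{supp}(f)$. For rational area-preserving maps of closed surfaces, the strong closing property comes from spectral invariants in periodic Floer homology \cite{eh,cgpz}.

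In higher dimensions the property has been established for ellipsoids and other nearly periodic systems \cite{cdpt,ct,cs,xue}; see the survey \cite{iriesurvey}. The classical counterexample, due to Herman \cite{herman} and building on Zehnder \cite{zehnder}, lives on a torus and depends on the irrationality of the class $[\omega]$. The main question is what happens when there is no such cohomological obstruction, for example on $\R^{2n}$ or for Reeb flows; see \cite[Rem.\ 1.12]{hutchings}.

Some recurrence must of course be assumed. The classical way to guarantee it, going back to Poincar\'e, is to ask that $\mc{V}$ have finite volume. In the plane this is enough, by Theorem~\ref{thm:plane} below. Our main result is that in high dimensions it is not.

\begin{theorem}
\label{thm:main}
(proved in \S\ref{sec:proofs})
Let $n\ge 21$. There are a bounded function $K:\R^{2n}\to[0,\infty)$, whose Hamiltonian flow for the standard symplectic form is complete, and a nonempty open set $\mc{V}\subset\{K>0\}$ invariant under this flow, with the following properties. Let $\phi$ be the time one map of the flow.
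\begin{description}
\item{(a)} The support of $K$ has finite volume, and $\mc{V}$ is dense in it.
\item{(b)} For every compact set $L\subset\mc{V}$ there is an autonomous Hamiltonian $G\ge 0$, compactly supported in $\mc{V}$ and positive on $L$, such that $\phi_{\tau G}$ has no periodic point in $\mc{V}$ for any $\tau\in[-1,1]$.
\end{description}
In particular $\phi$ does not have the strong closing property on $\mc{V}$.
\end{theorem}

The number $21$ comes from a wasteful embedding argument. If $\R^{2n}$ is replaced by a suitable exact symplectic manifold, the statement holds for all $n\ge3$; see Proposition~\ref{prop:aperiodic}. For Reeb flows we obtain examples in every dimension above the one in Irie's theorem.

\begin{theorem}
\label{thm:reeb}
(proved in \S\ref{sec:reeb})
For each $n\ge2$ there is a connected manifold $Y^{2n+1}$ with a contact form $\lambda$ such that:
\begin{description}
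\item{(a)} The Reeb flow is complete, and $\int_Y\lambda\wedge(d\lambda)^n<\infty$.
\item{(b)} For every compact set $L\subset Y$ there is a compactly supported function $f\ge0$, positive on $L$, such that $e^{\tau f}\lambda$ has no closed Reeb orbit for any $\tau\in[-1,1]$.
\end{description}
\end{theorem}

\begin{remark}
The Weyl law in \cite{eh} recovers the integral of a perturbation from actions of periodic orbits. In Theorem~\ref{thm:main}, all periodic orbits of $\phi_{\tau G}$ avoid $\mc{V}$, so neither they nor their actions depend on $\tau$, although $\int G\,\omega^n>0$. Thus in this setting the integral cannot be recovered from the periodic orbits.
\end{remark}

\begin{remark}
\label{rem:limits}
These results fall short of deciding the strong closing property for closed contact manifolds, or for closed symplectic manifolds with rational $[\omega]$. Our proofs need a null set of orbits to escape to infinity. Also, the perturbations that we treat have a symmetry, and we do not claim that all $C^\infty$-small perturbations fail to create periodic orbits.
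\end{remark}

\subsection{Quantitative closing lemmas}

On the two-sphere, Edtmair and Hutchings bound the period of the orbit created by a perturbation in terms of the size of the perturbation and the total area. A compactification argument shows that their bound localizes to invariant sets of finite area.

\begin{theorem}
\label{thm:plane}
(proved in \S\ref{sec:proofs})
Let $\phi$ be a symplectomorphism of $\R^2$, and let $\mc{V}$ be an invariant open set of area $A<\infty$. Let $G\ge0$ have compact support in $(0,1)\times\mc{V}$. Suppose that $G\ge1$ on $I\times D$, where $I$ is an interval of length $l$ and $D$ is a disk of area $a$. If $0<\delta\le a/l$, then there is $\tau\in[0,\delta]$ such that $\op{supp}(G)$ meets a periodic orbit of $\phi_{\tau G}$ of period at most $A/(l\delta)$. In particular $\phi$ has the strong closing property on $\mc{V}$.
\end{theorem}

In high dimensions there is no bound of this kind, even on closed manifolds.

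\begin{corollary}
\label{cor:quant}
(proved in \S\ref{sec:proofs})
For each $n\ge21$ there is a constant $C$ with the following property. Given any symplectic manifold $(M^{2n},\omega)$ and any integer $d$, there exist a number $a>0$, a compactly supported Hamiltonian diffeomorphism $\phi$ of $M$, an invariant open set $\mc{V}$, and an autonomous $G\ge0$ compactly supported in $\mc{V}$, such that:
\begin{itemize}
\item $\op{vol}(\mc{V})\le Ca^n$.
\item $G\ge a$ on a symplectically embedded ball of capacity $a$.
\item For all $\tau\in[0,1]$, no periodic orbit of $\phi_{\tau G}$ of period at most $d$ meets $\op{supp}(G)$.
\end{itemize}
\end{corollary}

For $M=\R^2$, the first two conditions would force an orbit of period bounded in terms of $C$ alone, by Theorem~\ref{thm:plane}.

\subsection{Background and motivation for the construction}

To defeat a strong closing lemma, one wants a reason for the absence of periodic orbits which survives a positive perturbation. Ours is a fibration by isotropic tori. The two actions $p=(p_1,p_2)$ of a torus are locally conserved by every Hamiltonian which is constant on the tori. If the fibration has monodromy, then $p$ can nevertheless come back changed by an element of $\op{SL}_2\Z$, and this can prevent an orbit from closing.

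Torus fibrations with monodromy of infinite order were used by Bolsinov and Taimanov \cite{bt} to construct integrable flows with positive entropy. The closest precedent for our use of them is the counterexample to Lagrangian Poincar\'e recurrence of Bro\'ci\'c and Shelukhin \cite{bs}, based on work of Chekanov \cite{chekanov}, in which an integer matrix moves the actions of a torus along an infinite bounded orbit. We need this behavior for a whole open set of tori of finite volume. For this we let the monodromy be a lattice in $\op{SL}_2\R$, and let the tori move along horocycles of the associated hyperbolic surface. (Horocycle flows were used in a different way by Ginzburg \cite{ginzburg}, to remove the periodic orbits from a single energy level.)

The horocycle closes up exactly when $p$ has rational slope. Such tori are dense. However, every closed horocycle crosses one fixed geodesic at a moment when $p_1=0$. In the spirit of a Wilson plug \cite{wilson}, we can therefore break all of them at once, by sending the orbits with $p_1=0$ to infinity along a corridor of finite volume. What remains is a family of nonsingular flows on open disks, and Brouwer's theory of plane homeomorphisms takes the place of any small divisor argument. For Reeb flows we use instead the Boca-Cobeli-Zaharescu map \cite{bcz}, which Athreya and Cheung \cite{ac} identified as a return map of the horocycle flow.

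In \S\ref{sec:model} we construct a six-dimensional model. In \S\ref{sec:disks} we show that it stays aperiodic under symmetric perturbations. In \S\ref{sec:embedding} we embed it in Euclidean space. The results on diffeomorphisms are deduced in \S\ref{sec:proofs}. The Reeb flows are constructed in \S\ref{sec:reeb}, which can be read on its own.

\section{The horocycle Hamiltonian}
\label{sec:model}

\subsection{The phase space}

Let $\HH=\{z=x+iy\mid y>0\}$. Let $\Gamma$ be the commutator subgroup of $\op{SL}_2\Z$. Recall that $\Gamma$ is torsion-free and acts freely on $\HH$, and that $\Sigma=\Gamma\backslash\HH$ is a once-punctured torus. Since there is only one cusp, $\Gamma$ acts transitively on $\Q\cup\{\infty\}$.

Regard $\theta\in T^2=\R^2/\Z^2$ as a column vector and $p=(p_1,p_2)\in\R^2$ as a row vector. The action
\[
\gamma\cdot(\theta,p,z)=(\gamma\theta,\;p\gamma^{-1},\;\gamma z)
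\]
of $\op{SL}_2\Z$ preserves the $1$-form $p\,d\theta$. Define
\[
W=\Gamma\backslash(T^2\times\R^2\times\HH),\qquad Q=\Gamma\backslash(\R^2\times\HH).
\]
Then $W\to Q$ is a torus bundle and $Q\to\Sigma$ is a flat vector bundle. We use the same letter for a function or form and for its pullbacks under these projections.

Fix a function $\nu:\R\to[0,\infty)$ such that $\nu(y)=0$ for $y\le2$, $\nu'(y)>0$ for $y>2$, and $\nu(y)\to\infty$ as $y\to\infty$. Define
\[
P(z)=\nu\Big(\max_{\gamma\in\op{SL}_2\Z}\op{Im}(\gamma z)\Big).
\]
We have $P=\nu(y)$ on $\{y>1\}$, and also near every point of the standard closed fundamental domain of $\op{SL}_2\Z$. Thus $P$ is smooth, and it descends to a proper function on $\Sigma$.

The $\Gamma$-translates of the imaginary axis $i\R_{>0}$ are distinct edges of the Farey tessellation. Hence this axis projects to a properly embedded line in $\Sigma$. Choose a properly embedded closed tubular neighborhood
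\[
S=[-1,1]_u\times\R_v\subset\Sigma
\]
in which the line is $\{u=0\}$. After rescaling $v$, we can assume that
\begin{equation}
\label{eqn:strip}
S\cap\{P\le1\}\subset\{|v|<1\}.
\end{equation}
The lift of $S$ to $\HH$ which contains $i\R_{>0}$ determines coordinates $(\theta,p,u,v)$ on the part of $W$ over $S$.

Choose an area form $\sigma$ on $\Sigma$ which equals $du\wedge dv$ on $S$. We give $W$ the symplectic form
\[
\omega=d(p\,d\theta)+\sigma.
\]
It is exact because $\Sigma$ is noncompact.

Let $H$ be a function on $Q$, possibly time-dependent. Its Hamiltonian vector field on $W$ projects to a vector field $\overline{X}_H$ on $Q$. In the cover $\R^2\times\HH$, the flow of $\overline{X}_H$ leaves $p$ constant, and moves $z$ by the Hamiltonian flow of $H_p=H(p,\cdot)$ on $(\HH,\sigma)$. Since the fibers of $W\to Q$ are compact, $X_H$ is complete whenever $\overline{X}_H$ is.

\subsection{A compactly supported Hamiltonian}

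Define
\[
E(p,z)=\frac{|p_1z+p_2|^2}{y}+P(z).
\]
Both terms are invariant under $\op{SL}_2\Z$, so $E$ descends to $Q$. For $p\neq0$, the level curves of the first term are the horocycles based at $-p_2/p_1$. The first term is a positive definite quadratic form in $p$, and $P$ is proper on $\Sigma$, so the set $\{E\le1\}\subset Q$ is compact. Fix $R$ such that $|p|\le R$ on the part of this set over $S$.

\begin{lemma}
\label{lem:critical}
Suppose that $p\neq0$ and that $z$ is a critical point of $E_p$. Then $p$ is a real multiple of an integer vector, and $z$ lies on a horocycle consisting of critical points of $E_p$.
\end{lemma}

\begin{proof}
By invariance we can assume that $z$ is in the standard fundamental domain of $\op{SL}_2\Z$. Near $z$ we then have $E_p=p_1^2y+(p_1x+p_2)^2/y+\nu(y)$, so
\[
\partial_xE_p=\frac{2p_1(p_1x+p_2)}{y},\qquad
\partial_yE_p=p_1^2-\frac{(p_1x+p_2)^2}{y^2}+\nu'(y).
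\]
If $p_1\ne0$, then $\partial_xE_p=0$ implies $\partial_yE_p>0$. Hence $p_1=0$ and $\nu'(y)=p_2^2/y^2>0$, so $y>2$. On $\{y>1\}$ the function $E_p$ now depends only on $y$. Thus the whole horizontal line through $z$ is critical.
\end{proof}

Fix $h:\R\to[0,\infty)$ with $h'<0$ on $(-\infty,1)$ and $h=0$ on $[1,\infty)$. Then
\[
F_0=h\circ E
\]
is a compactly supported function on $Q$.

\subsection{Breaking the closed horocycles}

Let $\mc{C}\subset Q$ be the closed codimension two submanifold given in the coordinates over $S$ by $u=p_1=0$. Fix $\chi:\R\to[0,1]$ with support in $(-1/2,1/2)$ and $\chi(0)=1$. Define $g:Q\setminus\mc{C}\to[1,\infty)$ by
\[
g=1+\frac{\chi(u)}{\sqrt{u^2+p_1^2}}
\]
over $S$, and $g=1$ elsewhere. Define a diffeomorphism $\Psi$ of $Q\setminus\mc{C}$ by
\[
\Psi(p,u,v)=\left(p,\;u,\;\frac{v+1-g^2}{g}\right)
\]
over $S$, and by the identity elsewhere. Our Hamiltonian is
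\[
F=F_0\circ\Psi\ \text{ on }Q\setminus\mc{C},\qquad F=0\ \text{ on }\mc{C}.
\]
The map $\Psi$ preserves $p$ and $g$, and for fixed $p$ it pulls back $g\sigma$ to $\sigma$. Therefore
\begin{equation}
\label{eqn:timechange}
\Psi_*\overline{X}_F=g^{-1}\overline{X}_{F_0}\quad\text{on }Q\setminus\mc{C}.
\end{equation}

\begin{lemma}
\label{lem:F}
\begin{description}
\item{(a)} $F$ vanishes on a neighborhood of $\mc{C}$, and so is smooth.
\item{(b)} The support of $F$ in $W$ is contained in $Z=Z_0\cup Z_\infty$, where $Z_0$ is compact and
\[
Z_\infty=\{(\theta,p,u,v)\mid |p|\le R,\ |u|\le 1/2,\ v\ge3\}.
\]
\item{(c)} The support of $F$ in $W$ has finite volume.
\item{(d)} $X_F$ is complete.
\end{description}
\end{lemma}

\begin{proof}
By \eqref{eqn:strip}, at a point over $S$ where $F\neq0$ we have $|p|\le R$ and
\[
v>g^2-g-1\ge-1.
\]
Since $g\to\infty$ as one approaches a point of $\mc{C}$, this proves (a). It also proves (b), because $F=F_0$ away from the region $|u|\le1/2$ over $S$.

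By (a), the support of $F$ is contained in $\Psi^{-1}(\{E\le1\}\setminus\mc{C})$. The map $\Psi^{-1}$ multiplies volume by $g$. The function $g$ is locally integrable on $Q$, since $(u^2+p_1^2)^{-1/2}$ is locally integrable on $\R^2$. As $\{E\le1\}$ is compact, (c) follows.

Writing $r=\sqrt{u^2+p_1^2}$, we have $g^{-1}=r/(r+\chi(u))$ over $S$, and the denominator never vanishes. So the right side of \eqref{eqn:timechange} extends to a compactly supported Lipschitz vector field on $Q$ which is zero on $\mc{C}$. Its flow is complete and preserves $Q\setminus\mc{C}$. Together with (a) this proves (d).
\end{proof}

\section{From invariant disks to aperiodicity}
\label{sec:disks}

Define
\[
\mc{R}=\{[p,z]\in Q\mid p\neq0,\ \overline{X}_F(p,z)\neq0\}.
\]
This is an open subset of $\{F>0\}$ which is invariant under the flow of $\overline{X}_F$. By Lemma~\ref{lem:critical} it contains every point of $\{F>0\}$ at which $p$ has irrational slope, so it is dense in $\{F>0\}$. For $p\neq0$, let
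\[
\mc{R}_p=\{z\in\HH\mid [p,z]\in\mc{R}\}.
\]
The following lemma is the heart of the construction.

\begin{lemma}
\label{lem:disk}
Let $p\neq0$ and let $D$ be a connected component of $\mc{R}_p$.
\begin{description}
\item{(a)} $D$ is homeomorphic to $\R^2$.
\item{(b)} If $\gamma\in\Gamma$ satisfies $p\gamma=p$ and $\gamma D=D$, then $\gamma=1$.
\end{description}
\end{lemma}

\begin{proof}
The set $\mc{C}_p=\{z\in\HH\mid[p,z]\in\mc{C}\}$ is the union of the geodesics $\gamma(i\R_{>0})$ over those $\gamma\in\Gamma$ for which the first entry of $p\gamma$ is zero. The map $\Psi$ lifts to a diffeomorphism of $\HH\setminus\mc{C}_p$ commuting with the stabilizer of $p$ in $\Gamma$. By \eqref{eqn:timechange} and Lemma~\ref{lem:F}(a), this lift takes $\mc{R}_p$ onto
\[
\mc{R}_p^0=\{z\in\HH\mid E_p(z)<1,\ dE_p(z)\neq0\}\setminus\mc{C}_p.
\]
So it suffices to prove the lemma for a component $D$ of $\mc{R}^0_p$.

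(a) We claim that each $z\in\HH\setminus\mc{R}^0_p$ lies in a connected subset of $\HH\setminus\mc{R}^0_p$ which is unbounded in the hyperbolic metric. If $z\in\mc{C}_p$, a geodesic will do. If $z$ is a critical point of $E_p$, use the horocycle from Lemma~\ref{lem:critical}. If $E_p(z)\ge1$, use the component $\mc{N}$ of $\{E_p\ge1\}$ containing $z$. Indeed, if $\mc{N}$ were bounded, it would be compact, and $E_p|_{\mc{N}}$ would attain its maximum at some point $z'$. This point would be critical, as otherwise a short gradient arc from $z'$ would stay in $\mc{N}$ and increase $E_p$. But $E_p$ is constant on the critical horocycle through $z'$, so $\mc{N}$ would contain this horocycle, a contradiction.

By the claim, the bounded region enclosed by any Jordan curve in $D$ lies in $\mc{R}^0_p$, and hence in $D$. So $D$ is simply connected.

(b) Suppose that $\gamma\neq1$ and $p\gamma=p$. Then $p$ spans the left kernel of the nonzero integer matrix $\gamma-1$, so $-p_2/p_1\in\Q\cup\{\infty\}$. After moving $p$ and $D$ by an element of $\Gamma$ and conjugating $\gamma$, we can assume that $p_1=0$. The bottom row of $\gamma$ is then $(0,1)$, so $\gamma z=z+k$ with $k\neq0$. The set $\mc{C}_p$ contains the vertical lines $\gamma^j(i\R_{>0})=\{x=jk\}$ for all $j\in\Z$. Thus $D$ lies between two consecutive such lines, and $\gamma D\neq D$.
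\end{proof}

We now add some normal directions, which will be needed in \S\ref{sec:proofs}. Let $B\subset\R^{2m}$ be an open ball centered at the origin, with coordinate $w$; we allow $m=0$. Let $\eta$ be a bounded function on $\R$ such that $\eta(|w|^2)>0$ for $w\in B$. On the product $W\times B$ define
\begin{equation}
\label{eqn:K}
K=\eta(|w|^2)\,F.
\end{equation}
The flow of $K$ conserves both $F$ and $|w|^2$. It rotates $w$, and it acts on $W$ by the flow of $F$ at the constant speed $\eta(|w|^2)$. Hence it is complete. Let $\phi$ be its time one map, and let $\mc{V}\subset W\times B$ be the preimage of $\mc{R}$. This is an invariant open set of finite volume. Call a Hamiltonian on $W\times B$ {\em symmetric\/} if it depends only on time, the point of $Q$, and $|w|^2$.

\begin{proposition}
\label{prop:aperiodic}
Let $G$ be a symmetric Hamiltonian with compact support in $\mc{V}$. Then there is $\delta>0$ such that $\phi_{\tau G}$ has no periodic point in $\mc{V}$ when $|\tau|\le\delta$.
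\end{proposition}

\begin{proof}
{\em Step 1.\/} Lift the isotopies generated by $K$ and $\tau G$ to $T^2\times\R^2\times\HH\times B$. The lifts commute with $\Gamma$ and conserve $p$ and $s=|w|^2$. For fixed $p$ and $s$, their time one maps act on the variable $z$ by diffeomorphisms $\phi_{p,s}$ and $\psi^\tau_{p,s}$ of $\HH$. Both isotopies preserve $\mc{V}$. Therefore, for $p\neq0$, both diffeomorphisms send each component of $\mc{R}_p$ onto itself, preserving orientation.

{\em Step 2.\/} The map $\phi_{p,s}$ is a positive time map of the Hamiltonian flow of $F_p$, which has no zeros in $\mc{R}_p$. A fixed point of $\phi_{p,s}$ in $\mc{R}_p$ would lie on a closed orbit of this flow. By Lemma~\ref{lem:disk}(a) this orbit would bound a disk in $\mc{R}_p$, and the disk would contain a zero. So there is no such fixed point.

Thus the hyperbolic distance from $z$ to $\phi_{p,s}(z)$ defines a positive continuous function on $\mc{V}$. Let $c>0$ be a lower bound for it on the compact set $\op{supp}(G)$. Choose $\delta>0$ such that for $|\tau|\le\delta$, all of the maps $\psi^\tau_{p,s}$ move points by hyperbolic distance less than $c$.

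The isotopy generated by $\tau G$ is the identity outside $\op{supp}(G)$, and so preserves $\op{supp}(G)$. Considering separately the points outside and inside this set, and using the triangle inequality in the second case, we see that $\phi_{p,s}\circ\psi^\tau_{p,s}$ has no fixed point in $\mc{R}_p$.

{\em Step 3.\/} A theorem of Brouwer states that an orientation-preserving homeomorphism of $\R^2$ with a periodic point has a fixed point; see \cite{brouwer,fathi}. By Lemma~\ref{lem:disk}(a) and Steps 1 and 2, it follows that $\phi_{p,s}\circ\psi^\tau_{p,s}$ has no periodic point in $\mc{R}_p$.

Now suppose that $\phi_{\tau G}$ has a point of period $k$ in $\mc{V}$, and let $(\theta,p,z,w)$ be a lift of it. Then there is $\gamma\in\Gamma$ with
\[
p\gamma^{-1}=p,\qquad (\phi_{p,s}\circ\psi^\tau_{p,s})^k(z)=\gamma z.
\]
By the first equation $\gamma$ permutes the components of $\mc{R}_p$, and by the second it preserves the one containing $z$. Lemma~\ref{lem:disk}(b) gives $\gamma=1$. So $z$ is periodic, which is a contradiction.
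\end{proof}

\section{The embedding lemma}
\label{sec:embedding}

It is well known that exact symplectic manifolds embed in Euclidean space; see \cite[\S3.4.2]{gromov}. We need an embedding with a tubular neighborhood of {\em uniform\/} radius along the noncompact set $Z$ from Lemma~\ref{lem:F}(b). This is possible because the end of $Z$ is a product. Let $\omega_0$ denote the standard symplectic form in any dimension, and let $B_\rho$ be the open ball of radius $\rho$ in $\R^{2n-6}$.

\begin{lemma}
\label{lem:embedding}
Let $n\ge21$. There are an open neighborhood $N'$ of $Z$ in $W$, a number $\rho>0$, and a symplectic embedding
\[
e:(N'\times B_{2\rho},\ \omega\oplus\omega_0)\longrightarrow(\R^{2n},\omega_0)
\]
whose restriction to $Z\times\overline{B}_\rho$ is proper.
\end{lemma}

\begin{proof}
{\em Step 1.\/} We first embed a neighborhood of $Z$. Choose a map $\pi:\Sigma\to\R^2$ which equals $(u,v)$ on $S$. The form $\sigma-\pi^*\omega_0$ is exact and vanishes on the closed contractible strip $S$, so it has a primitive $\alpha$ which vanishes on $S$. With $\mu=p\,d\theta+\alpha$, we have
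\[
\omega=\pi^*\omega_0+d\mu.
\]

If $\kappa$ is an immersion of a manifold into $\R^j$, then any $1$-form can be written as $b\cdot d\kappa$, where $b$ is a smooth map to $\R^j$ which vanishes wherever the $1$-form does. (Take the dual vector field for the induced metric.) Choose an embedding $\kappa_1:T^2\times\R^2\to\R^6$, and write $p\,d\theta=b_1\cdot d\kappa_1$. Let $\beta(u)$ be supported in $(-1,1)$ and equal to $1$ for $|u|\le3/4$. The maps $\beta\kappa_1$ and $\beta b_1$, defined over $S$, extend by zero to $W$. Next choose an embedding $\kappa_2:W\to\R^{13}$, and write
\[
\mu-\beta b_1\cdot d(\beta\kappa_1)=b_2\cdot d\kappa_2,
\]
with $b_2=0$ on the region $|u|\le3/4$ over $S$. Let $\zeta$ be a compactly supported function on $W$ which equals $1$ on an open neighborhood $N_0$ of $Z_0$. Put
\[
N_\infty=\{(\theta,p,u,v)\mid |u|<3/4,\ v>2\},\qquad N=N_0\cup N_\infty,
\]
and define
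\[
\Phi=\big(\pi,\ (\beta\kappa_1,\beta b_1),\ (\zeta\kappa_2,\zeta b_2),\ (\zeta,0),\ 0\big):N\longrightarrow
\R^2\times\R^{12}\times\R^{26}\times\R^2\times\R^{2n-42}.
\]
Here each of the three middle factors, with coordinates $(\kappa,b)$, carries the standard form $d(b\cdot d\kappa)$.

On both $N_0$ and $N_\infty$ we have $\Phi^*\omega_0=\omega$. The map $\Phi$ is also injective. Indeed, two points with the same image have the same value of $\zeta$. If this value is $1$, they have the same image under $\kappa_2$. Otherwise both lie in $N_\infty$, where $(\pi,\kappa_1)$ is injective.

Fix $v_0>3$ larger than the maximum of $|\pi|$ on $\op{supp}(\zeta)$. On $N_\infty\cap\{v>v_0\}$ the map $\Phi$ has the product form
\begin{equation}
\label{eqn:product}
\Phi(\theta,p,u,v)=(u,v,\Phi'(\theta,p)).
\end{equation}

{\em Step 2.\/} We now trivialize the symplectic normal bundle of $\Phi$. The symplectic vector bundle $TW$ is pulled back from $\Sigma$: it is the sum of $T\Sigma$ and the flat bundle given by the linear action of $\Gamma$ on $(\theta,p)$. Since $\Sigma$ is homotopy equivalent to a graph, $TW$ is trivial. So the normal bundle is stably trivial. Its complex rank $n-3$ is at least half the dimension of $N$, so it is trivial. Let $T_q:\R^{2n-6}\to\R^{2n}$, for $q\in N$, be a symplectic trivialization.

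By \eqref{eqn:product}, on $N_\infty\cap\{v>v_0\}$ the normal spaces do not depend on $(u,v)$. Choose a smooth self-map of $(-3/4,3/4)\times(v_0,\infty)$ which is the identity for $v\le v_0+1$ and is constant for $v\ge v_1:=v_0+2$. Precomposing $T$ with this map, we arrange that $T$ does not depend on $(u,v)$ for $v\ge v_1$.

{\em Step 3.\/} Define $e_0(q,w)=\Phi(q)+T_q(w)$. The forms $e_0^*\omega_0$ and $\omega\oplus\omega_0$ agree at all points of $N\times\{0\}$. Apply Moser's argument to the linear path between them, using the primitive of their difference given by radial contraction in $w$. This corrects $e_0$ to a symplectic map $e$, defined near $N\times\{0\}$, with $e(q,0)=\Phi(q)$.

On $N_\infty\cap\{v\ge v_1\}$, the map $e_0$ is the product of the identity in $(u,v)$ with a map of $(\theta,p,w)$. So the difference of the two forms, its radial primitive, and the Moser vector field involve only $(\theta,p,w)$. Hence $e$ is such a product there as well.

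Let $N'$ be an open neighborhood of $Z$ which is the union of a relatively compact subset of $N$ and the set $\{|p|<R+1,\ |u|<2/3,\ v>v_0\}$. Removing $N_\infty\cap\{v>v_1+2\}$ from the closure of $N'$ leaves a compact set $N_c\subset N$. Along $N_c\times\{0\}$ the map $e$ is injective and is a local diffeomorphism. Hence for small $\rho$ it is defined and injective on $N_c\times B_{2\rho}$. By the product structure, the same holds over the part of $N'\cap N_\infty$ where $v\ge v_1$. Over the rest of $N'$, the second coordinate of $e$ is less than $v_1+1$ if $\rho$ is small, while over $N'\setminus N_c$ it exceeds $v_1+2$. So $e$ is injective on $N'\times B_{2\rho}$. It is proper on $Z\times\overline{B}_\rho$ because its second coordinate equals $v$ on the end.
\end{proof}

\section{Proofs of the theorems on diffeomorphisms}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
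Let $e$ and $\rho$ be as in Lemma~\ref{lem:embedding}. Choose a bounded function $\eta$ which is positive on $(-\infty,\rho^2)$ and zero on $[\rho^2,\infty)$. Use $e$ to transport the function \eqref{eqn:K} from $N'\times B_{2\rho}$ to an open subset of $\R^{2n}$. Its support $e(\op{supp}(F)\times\overline{B}_\rho)$ is closed in $\R^{2n}$, so it extends by zero to a bounded smooth function $K\ge0$ on $\R^{2n}$. The flow of $K$ is complete by Lemma~\ref{lem:F}(d). Let $\mc{V}$ be the image under $e$ of the set denoted by $\mc{V}$ in \S\ref{sec:disks}, for $B=B_\rho$. Assertion (a) follows from Lemma~\ref{lem:F}(c) and the density of $\mc{R}$ in $\{F>0\}$.

Given a compact set $L\subset\mc{V}$, take the product of a compactly supported cutoff function on $\mc{R}$ and a radial cutoff function on $B_\rho$ to obtain a symmetric Hamiltonian $G_1\ge0$, compactly supported in $\mc{V}$ and equal to $1$ on $L$. Let $\delta$ be given by Proposition~\ref{prop:aperiodic}. Then $G=\delta G_1$ satisfies (b).
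\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quant}.]
Fix $K$, $\phi$, and a nonzero $G$ from Theorem~\ref{thm:main}. Choose $a_0>0$ such that $G\ge a_0$ on a ball of capacity $a_0$, and set $C=a_0^{-n}\op{vol}(\op{supp}(K))$.

Given $d$, consider the trajectories of the isotopies defining the first $d$ iterates of $\phi_{\tau G}$ which start in $\op{supp}(G)$, for $\tau\in[0,1]$. By completeness they stay in a compact set. Multiply $K$ by a nonnegative compactly supported function equal to $1$ near this set, and call the result $K'$. Its time one map $\phi'$ preserves the open set $\{K'>0\}$, which contains $\op{supp}(G)$ and has volume at most $Ca_0^n$. The first $d$ iterates of $\phi'_{\tau G}$ and $\phi_{\tau G}$ agree on $\op{supp}(G)$. This proves the corollary for $M=\R^{2n}$.

Now replace $K'(x)$ and $G(x)$ by $\epsilon^2K'(x/\epsilon)$ and $\epsilon^2G(x/\epsilon)$. This conjugates the dynamics and preserves all three conditions, with $a=\epsilon^2a_0$. For small $\epsilon$ the supports fit in a Darboux chart of $M$.
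\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}.]
We use the following theorem from \cite[\S1.2]{eh}. Let $\varphi$ be a symplectomorphism of a two-sphere of area $A_0$, and let $\mc{U}$ be an open set. Let $H\ge0$ be compactly supported in $(0,1)\times\mc{U}$, with $H\ge1$ on the product of an interval of length $l_0$ and a disk of area $a$. If $0<\delta_0\le a/l_0$, then for some $\tau\in[0,\delta_0]$ the map $\varphi_{\tau H}$ has a periodic point in $\mc{U}$ of period at most $A_0/(l_0\delta_0)$.

{\em Step 1.\/} Let $\mc{V}_0$ be the component of $\mc{V}$ containing $D$. Since $A$ is finite, $\mc{V}_0$ has a finite minimal period $m$ under $\phi$, and its area satisfies $A_0\le A/m$. Define $H$ on $[0,1]\times\mc{V}_0$ by
\[
H(t,x)=G(mt-j,\phi^j(x)),\qquad t\in[j/m,(j+1)/m],\quad j=0,\ldots,m-1.
\]
Then $(\phi_{\tau G})^m=(\phi^m)_{m\tau H}$ on $\mc{V}_0$, and $H\ge1$ on the product of an interval of length $l_0=l/m$ with $D$. Put $\delta_0=m\delta\le a/l_0$.

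{\em Step 2.\/} The end compactification $\widehat{\mc{V}}_0$ of the planar domain $\mc{V}_0$ is homeomorphic to $S^2$; see \cite{richards}. Give the set of ends measure zero. Then $\phi^m$ extends to a homeomorphism $\varphi$ of $\widehat{\mc{V}}_0$ preserving orientation and measure.

Choose a compact connected smooth subsurface of $\mc{V}_0$ whose interior contains $\op{supp}(H)$. Its complement in $\widehat{\mc{V}}_0$ is a finite union of disks. By the Oxtoby-Ulam theorem \cite{ou}, two nonatomic measures of full support and equal finite mass on a closed disk, both vanishing on the boundary, differ by a homeomorphism fixing the boundary. So the smooth structure and area form of the subsurface extend to $\widehat{\mc{V}}_0$ in such a way that the area form induces the given measure. For this structure $H$ is smooth.

{\em Step 3.\/} An area-preserving homeomorphism of a closed surface is a uniform limit of area-preserving diffeomorphisms \cite{oh,sikorav}. Apply the theorem quoted above to such a sequence converging to $\varphi$, with open sets $\mc{U}$ shrinking to $\op{supp}(H)$. After passing to a subsequence, the periods are constant, and the parameters and periodic points converge. We obtain $\tau\in[0,\delta]$ and a periodic point $x\in\op{supp}(H)$ of $(\phi_{\tau G})^m$ with period at most $A_0/(l\delta)$. Its period under $\phi_{\tau G}$ is at most $mA_0/(l\delta)\le A/(l\delta)$. If its $\phi_{\tau G}$-orbit missed $\op{supp}(G)$, it would be a $\phi$-orbit missing $\op{supp}(G)$, contradicting $x\in\op{supp}(H)$.

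Finally, any nonzero compactly supported $G\ge0$ satisfies the hypotheses after a reparametrization of time and multiplication by a constant. Taking $\delta$ small gives the strong closing property.
\end{proof}

\section{Reeb flows of finite volume}
\label{sec:reeb}

We finish by proving Theorem~\ref{thm:reeb}. The role of Lemma~\ref{lem:disk} is now played by an elementary fact, proved by a reduction familiar from the theory of Farey sequences and frieze patterns.

\begin{lemma}
\label{lem:farey}
Let $(q_i)_{i\in\Z}$ be a periodic sequence of positive real numbers such that $k_i=(q_{i-1}+q_{i+1})/q_i$ is an integer for every $i$. If $q_0$ is a smallest term, then $q_1/q_0$ is an integer.
\end{lemma}

\begin{proof}
We use induction on the period $N$. If $k_i\ge2$ for all $i$, as happens when $N=1$, then the sequence is convex and periodic, hence constant. Otherwise $q_j=q_{j-1}+q_{j+1}$ for some $j$. This term is not a smallest one, so $j\not\equiv0$ mod $N$. Delete all terms with index congruent to $j$ mod $N$. For each remaining term $q_i$, its two neighbors change by integer multiples of $q_i$. So the new sequence satisfies the hypothesis with period $N-1$, and the conclusion for the new sequence implies the conclusion for the old one.
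\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reeb}.]
{\em Step 1.\/} Consider the open triangle
\[
\Omega=\{p=(p_1,p_2)\mid p_1<1,\ p_2<1,\ p_1+p_2>1\}
\]
and its open subset of full measure
\[
\Omega_+=\{p\in\Omega\mid (1+p_1)/p_2\notin\Z,\ \ p_2/p_1\notin\Z\}.
\]
The components of $\Omega_+$ are convex. The Boca-Cobeli-Zaharescu map is given on $\Omega_+$ by
\[
T(p)=pA_p=(p_2,\ kp_2-p_1),\qquad
A_p=\begin{pmatrix}0&-1\\1&k\end{pmatrix},\qquad k=\left\lfloor\frac{1+p_1}{p_2}\right\rfloor.
\]
The matrix $A_p$ is locally constant. Since $1-p_2<kp_2-p_1<1$, we have $T(p)\in\Omega$. The map $T$ is injective, because $T(p)$ determines $p_2$ and the class of $p_1$ modulo $p_2$, while $1-p_2<p_1<1$. Thus $T$ is an area-preserving diffeomorphism from $\Omega_+$ to an open set $\Omega_-\subset\Omega$, which also has full measure.

{\em Step 2.\/} Choose a proper integrable function $t:\Omega_+\to[1,\infty)$. For example, let $t=1+\sum_j(1-\chi_j)$, where $\chi_j:\Omega_+\to[0,1]$ is compactly supported and equals $1$ on the $j^{th}$ set of a compact exhaustion whose complements have areas at most $2^{-j}$.

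There is a function $\xi:\Omega_+\to\R$ with
\begin{equation}
\label{eqn:legendre}
\xi-p\cdot\nabla\xi=2t.
\end{equation}
Indeed, in polar coordinates $(r,\vartheta)$ this equation reads $\partial_r(\xi/r)=-2t/r^2$. Each component of $\Omega_+$ meets each ray in an interval, so we can integrate along rays, starting from a smooth curve $r=r_0(\vartheta)$ in the component. Define
\[
\begin{split}
\Theta:T^2\times\Omega_+\times\R&\longrightarrow T^2\times\Omega_-\times\R,\\
(\theta,p,s)&\longmapsto\big(A_p^{-1}(\theta-\nabla\xi(p)),\ pA_p,\ s-2t(p)\big).
\end{split}
\]
Differentiating \eqref{eqn:legendre} gives $2\,dt=-p\cdot d(\nabla\xi)$. Hence the diffeomorphism $\Theta$ preserves the contact form $ds+p\,d\theta$.

{\em Step 3.\/} Let $t_+=t$ on $\Omega_+$ and $t_-=t\circ T^{-1}$ on $\Omega_-$, and extend both functions to $\Omega$ by $+\infty$. Since $t$ is proper, the extensions are continuous maps to $[1,\infty]$. So
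\[
X=\{(\theta,p,s)\in T^2\times\Omega\times\R\mid -t_-(p)\le s\le t_+(p)\}
\]
is a connected manifold whose boundary is the disjoint union of two closed subsets, the top $\{s=t_+\}$ and the bottom $\{s=-t_-\}$. The map $\Theta$ takes the top diffeomorphically onto the bottom. Gluing by $\Theta$ gives a connected manifold $Y^5$ without boundary, to which $ds+p\,d\theta$ descends as a contact form $\lambda$. The quotient map $X\to Y^5$ is proper.

The Reeb vector field is $\partial_s$. A trajectory in $X$ either reaches the top or continues forever, and likewise backwards. It takes time at least $2$ to go from the bottom to the top. So the Reeb flow on $Y^5$ is complete. The volume of $Y^5$ is a constant times $\int_\Omega(t_++t_-)=2\int_{\Omega_+}t$, which is finite.

For general $n\ge2$, let $Y=Y^5\times B$, where $B$ is the open unit ball in $\R^{2n-4}$, and add the standard Liouville form of $B$ to $\lambda$. The Reeb vector field is still $\partial_s$, and (a) holds.

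{\em Step 4.\/} The gluing takes $\theta$-tori to $\theta$-tori, so $Y$ is a torus bundle. Given a compact set $L\subset Y$, choose a compactly supported function $f\ge0$ which is constant on the tori and positive on $L$. Let $R_\tau$ be the Reeb vector field of $e^{\tau f}\lambda$. On $X\times B$ it equals $\partial_s$ outside a compact set. So after multiplying $f$ by a small positive constant, we can assume that for all $\tau\in[-1,1]$ we have $ds(R_\tau)>0$ on $X\times B$, and that $R_\tau$ points outward along the top and inward along the bottom.

Suppose that $R_\tau$ has a closed orbit. It then consists of a nonempty finite cyclic sequence of arcs in $X\times B$, each running from the bottom to the top. On $X\times B$ the vector fields $\partial_{\theta_1},\partial_{\theta_2}$ preserve $e^{\tau f}\lambda$. Hence the functions $e^{\tau f}\lambda(\partial_{\theta_j})=e^{\tau f}p_j$ are conserved by $R_\tau$. Let $\mathbf{q}_i\in\R_{>0}^2$ be the value of $e^{\tau f}p$ on the $i^{th}$ arc.

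At the end of this arc we have $p\in\Omega_+$, and $\mathbf{q}_{i+1}=\mathbf{q}_iA_p$. It follows that $\mathbf{q}_i=(q_i,q_{i+1})$ for a periodic sequence $(q_i)$ satisfying the hypothesis of Lemma~\ref{lem:farey}. On the other hand, by the definition of $\Omega_+$, the ratio $q_{i+1}/q_i=p_2/p_1$ is never an integer. This contradicts Lemma~\ref{lem:farey} and proves (b).
\end{proof}

\end{document}
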